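\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{A Short Proof of Reeder's Conjecture in Types $B$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no computer calculations, of Reeder's Conjecture on the graded multiplicities of small representations in $\Lambda\g$, for $\g$ of type $B$ or $C$. Type $B$ is reduced to counting the odd parts of certain partitions, and type $C$ to expanding a pentadiagonal Pfaffian.
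\end{abstract}

\maketitle

\section{Introduction}
Consider a complex simple Lie algebra $\g$, with Cartan subalgebra $\h$, root system $\Phi$ and Weyl group $W$. Having chosen positive roots, we write $\leq$ for the dominance order, $\omega_i$ for the fundamental weights and $V_\lambda$ for the irreducible module of highest weight $\lambda$. The module $V_\lambda$ is called \emph{small} when $\lambda$ lies in the root lattice and no weight of $V_\lambda$ is twice a root. The zero weight space $V^0$ of a finite dimensional $\g$-module $V$ carries an action of $W$, and Reeder \cite[Conjecture 7.1]{Re} predicted that for small $V$ this action determines the degrees in which $V$ occurs in the exterior algebra $\Lambda\g$. To state his formula, let $H=\bigoplus_j H^j$ be the graded space of $W$-harmonic polynomials on $\h$.

\begin{conj}[Reeder]\label{conj}
For a $\g$-module $V$ and a $W$-module $U$ put
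\[
P(V)=\sum_{i}\dim\Hom_\g(V,\Lambda^i\g)\,q^i,\qquad
P_W(U)=\sum_{i,j}\dim\Hom_W(U,\Lambda^i\h\otimes H^j)\,q^{i+2j}.
\]
Then $P(V_\lambda)=P_W(V_\lambda^0)$ for every small $V_\lambda$.
\end{conj}

In type $A$ the conjecture follows by comparing formulae of Stembridge \cite{St1} with those of Kirillov and Pak \cite{KP} and Molchanov \cite{Mo}. For the adjoint representation see Bazlov \cite{Ba} and De Concini and Papi \cite{DCP}. Reiner and Shepler \cite[Section 3]{RS} report a verification in type $B$ by De Concini and Papi, and a case by case verification in all types by Stembridge. Di Trani wrote out proofs for types $B$ and $C$ in \cite{DT1}, and for type $D$ and the exceptional types in \cite{DT2}. He starts from the recurrences of \cite{St2} for the coefficients of the Macdonald kernel, reduces the resulting triangular systems, and compares their solutions with the formulae of Gyoja, Nishiyama and Shimura \cite{GNS}. In type $C$ the last comparison is made by computer. Here we give a direct proof of the main result of \cite{DT1}.

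\begin{theorem}\label{main}
Conjecture \ref{conj} holds for $\g$ of type $B_n$ or $C_n$, $n\geq2$.
\end{theorem}

The argument still treats the two types separately, but it needs neither \cite{St2} nor \cite{GNS}. Two choices make it short. First, both sides of the conjecture are additive, so we may replace the $V_\lambda$ by modules built from exterior powers of the defining representation, whose zero weight spaces are induced from linear characters. Second, we compute by induction on the rank rather than on the highest weight.

The tools are classical. In type $B$ we combine Littlewood's decomposition of $\Lambda(\Lambda^2)$ with Pieri's rule, as Dolce \cite{Do} did to find the total dimension of spaces of matrix valued covariants. In type $C$ we use de Bruijn's method \cite{dB} for turning the integral of a determinant into a Pfaffian.

Section 2 lists the character formulae that we quote. Section 3 contains the reduction to exterior powers and the computation of $P_W$. Types $B$ and $C$ are settled in Sections 4 and 5, and the Pfaffian formula used in Section 5 is proved in Section 6.

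\section{Formulae of Littlewood, Pieri and Weyl}
We regard a partition $\nu$ with at most $m$ parts as an $m$-tuple, adding zeros if necessary. We denote by $S_\nu$ the corresponding irreducible $GL(m)$-module, so that $S_{(1^r)}=\Lambda^r\C^m$. Let $\mathcal P_m$ be the set of partitions with Frobenius symbol $(c_1-1,\dots,c_s-1\,|\,c_1,\dots,c_s)$, where $s\geq0$ and $m>c_1>\dots>c_s\geq1$. We use three standard facts.
\begin{itemize}
\item[(a)] $\Lambda^i(\Lambda^2\C^m)$ is the direct sum of the $S_\nu$ with $\nu\in\mathcal P_m$ and $|\nu|=2i$ \cite[I.5, Example 9(a)]{Mac}.
\item[(b)] $S_\nu\otimes\Lambda^r\C^m$ is the direct sum of the $S_\tau$, where $\tau$ runs over the partitions obtained by adding $1$ to $r$ distinct entries of the $m$-tuple $\nu$ \cite[I, (5.17)]{Mac}.
\item[(c)] The space of $O(m)$-invariants in $S_\tau$ has dimension $1$ if all parts of $\tau$ are even, and is zero otherwise \cite[VII.3]{Mac}.
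\end{itemize}

We also use Weyl's integration formula. Let $t$ range over a maximal torus and let $\CT$ denote the constant term of a Laurent polynomial on it. The graded character of $\Lambda\g$ is $\det(1+q\Ad t)$. Hence, for a self-dual module $V$ with character $\chi_V$,
\begin{equation}\label{weyl}
P(V)=\frac1{|W|}\CT\Big[\chi_V(t)\,\det(1+q\Ad t)\prod_{\alpha\in\Phi}(1-t^\alpha)\Big].
\end{equation}

\section{Small Representations and the Weyl Group Side}
From now on $\g$ is $\mathfrak{so}(2n+1)$ or $\mathfrak{sp}(2n)$, and $E$ is its defining representation. It has a standard basis of vectors $v_{\pm i}$ of weight $\pm e_i$ $(1\leq i\leq n)$, together with a vector $v_0$ of weight $0$ in type $B$. The Weyl group is $W_n=S_n\ltimes(\Z/2\Z)^n$. A permutation lifts to the map permuting the indices. The $i$-th sign change lifts to
\[
v_i\leftrightarrow v_{-i},\quad v_0\mapsto-v_0\quad\text{(type $B$)},\qquad\qquad
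v_i\mapsto v_{-i}\mapsto-v_i\quad\text{(type $C$)},
\]
the other basis vectors being fixed. We write $\varepsilon$ for the character of $W_k$ which is trivial on $S_k$ and equals $-1$ on each of the $k$ sign changes.

Set $d_n=\prod_{i=1}^n(1-q^{4i})$ and define power series $a_k,b_k$ in $q$ by
\[
A(u)=\sum_{k\geq0}a_ku^k=\prod_{i\geq0}\frac{1+q^{4i+3}u}{1-q^{4i}u},\qquad
B(u)=\sum_{k\geq0}b_ku^k=\prod_{i\geq0}\frac{1+q^{4i+1}u}{1-q^{4i+2}u}.
\]
The only property of these products that we need is the evident identity
\begin{equation}\label{AB}
(1-u)A(u)=B(q^2u)=(1+q^3u)A(q^4u).
\end{equation}
The modules that will replace the $V_\lambda$ are listed in Table \ref{tab}.

\begin{table}[h!]
\centering
\caption{The modules $M$ and their zero weight spaces}\label{tab}
\renewcommand{\arraystretch}{1.5}
\small
\begin{tabular}{c|c|c|c}
\textbf{Type} & $M$ & $M^0$ & $P_W(M^0)$\\ \hline
$B_n$ & $\Lambda^{2k}E$, \ $0\leq k\leq n$ & $\Ind_{W_k\times W_{n-k}}^{W_n}(\varepsilon\boxtimes1)$ & $d_n\,b_k\,a_{n-k}$\\
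$C_n$ & $\Lambda^{2k}E$, \ $0\leq k\leq n$ & $\Ind_{W_k\times W_{n-k}}^{W_n}1$ & $d_n\,a_k\,a_{n-k}$\\
$C_n$ & $E\otimes\Lambda^{2k+1}E$, \ $0\leq k<n$ & $\Ind_{W_k\times W_{n-1-k}}^{W_n}1$ & $d_n\,a_k\,a_{n-1-k}/(1-q)$
\end{tabular}
\end{table}

\begin{lemma}\label{reduction}
To prove Theorem \ref{main} it suffices to show that $P(M)=P_W(M^0)$ for the modules $M$ of Table \ref{tab}.
\end{lemma}
\begin{proof}
The dominant weights in the root lattice are the partitions with at most $n$ parts, of even size in type $C$. For two such weights, $\mu$ is a weight of $V_\lambda$ if and only if $\mu\leq\lambda$, that is, $\mu_1+\dots+\mu_i\leq\lambda_1+\dots+\lambda_i$ for all $i$. Let $V_\lambda$ be small.

In type $B$ we have $\lambda\not\geq2e_1$, so $\lambda=(1^j)$ with $0\leq j\leq n$. This is the highest weight of $\Lambda^jE\cong\Lambda^{2n+1-j}E$, and one of the two exponents is even.

In type $C$ we have $\lambda\not\geq2e_1+2e_2$, so $\lambda_1+\lambda_2\leq3$. As $|\lambda|$ is even, either $\lambda=(1^{2k})=\omega_{2k}$ (with $\omega_0=0$) or $\lambda=(2,1^{2k})=\omega_1+\omega_{2k+1}$. These are the highest weights of $\Lambda^{2k}E$ and $E\otimes\Lambda^{2k+1}E$.

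In every case some $M$ in the table is the direct sum of $V_\lambda$ and of modules $V_\mu$ with $\mu<\lambda$. These $V_\mu$ are again small. Since $P$ and $P_W$ are additive, the lemma follows by induction on the dominance order.
\end{proof}

\begin{proposition}\label{Wside}
The spaces $M^0$ and the polynomials $P_W(M^0)$ are as stated in Table \ref{tab}.
\end{proposition}
\begin{proof}
For $I\subseteq\{1,\dots,n\}$ let $v_I=\bigwedge_{i\in I}(v_i\wedge v_{-i})$. The $v_I$ with $|I|=k$ form a basis of $(\Lambda^{2k}E)^0$, and $S_n$ permutes them transitively. The $i$-th sign change multiplies $v_i\wedge v_{-i}$ by $-1$ in type $B$ and fixes it in type $C$. This gives $M^0$ in the first two rows. In the third row, a basis of $M^0$ consists of the vectors $v_{\pm i}\otimes(v_{\mp i}\wedge v_I)$ with $|I|=k$ and $i\notin I$. The group $W_n$ permutes the lines they span transitively. The stabilizer of the line through $v_n\otimes(v_{-n}\wedge v_{\{1,\dots,k\}})$ is $W_k\times W_{n-1-k}$, which acts trivially on it.

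By Chevalley's theorem \cite{Ch} we have $\C[\h]\cong\C[\h]^W\otimes H$, where $\C[\h]^W$ is a polynomial ring on generators of degrees $2,4,\dots,2n$. So $P_W(U)/d_n$ is the Hilbert series of $\Hom_W(U,\Lambda\h\otimes\C[\h])$, polynomial degrees being doubled. Now $\Lambda\h\otimes\C[\h]$ is the graded tensor power $R^{\otimes n}$ of
\[
R=\Lambda(\xi)\otimes\C[x],\qquad\deg\xi=1,\quad\deg x=2.
\]
The Hilbert series of $R$ is $1/(1-q)$. Under the sign change $(\xi,x)\mapsto(-\xi,-x)$ it splits into eigenspaces
\[
R^+=\langle x^{2i},\ \xi x^{2i+1}\rangle_{i\geq0},\qquad R^-=\langle x^{2i+1},\ \xi x^{2i}\rangle_{i\geq0}.
\]
The spaces $\Hom_{W_k}(1,R^{\otimes k})$ and $\Hom_{W_k}(\varepsilon,R^{\otimes k})$ are the $S_k$-invariants in $(R^+)^{\otimes k}$ and $(R^-)^{\otimes k}$. Symmetrizing monomials, we see that they have bases indexed by the multisets of $k$ monomials of $R^+$, respectively $R^-$, in which no monomial containing $\xi$ is repeated. Their Hilbert series are therefore $a_k$ and $b_k$. The last column of the table now follows from Frobenius reciprocity. In the third row, the factor $1/(1-q)$ comes from the $n$-th copy of $R$, on which the subgroup acts trivially.
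\end{proof}

\section{Odd Orthogonal Algebras}
We pass from $\mathfrak{so}(2n-1)$ to $\mathfrak{so}(2n+1)$ in two steps, so we consider orthogonal groups of every size. For $m\geq1$ and $k\geq0$ put
\[
C_{m,k}=\sum_i\dim\big(\Lambda^i(\Lambda^2\C^m)\otimes\Lambda^{2k}\C^m\big)^{O(m)}\,q^i .
\]
In type $B_n$ we have $\g\cong\Lambda^2E$, the module $E$ is self-dual, and $O(2n+1)=SO(2n+1)\times\{\pm1\}$, where $-1$ acts trivially on tensors of even degree. Hence $P(\Lambda^{2k}E)=C_{2n+1,k}$.

\begin{lemma}\label{recB}
Let $m\geq2$, $n=\lfloor m/2\rfloor$ and $0\leq k\leq n$. Then
\[
C_{m,k}=C_{m-1,k}+q^{m-1}C_{m-1,n-k}.
\]
\end{lemma}
\begin{proof}
There is exactly one way to make all parts of a partition $\nu$ even by adding $1$ to some of them: one must choose the odd parts, and the result is again a partition. So (a), (b) and (c) give
\[
C_{m,k}=\sum q^{|\nu|/2},
\]
summed over the $\nu\in\mathcal P_m$ with exactly $2k$ odd parts. We separate the $\nu$ with $c_1=m-1$ from the others, and remove their first row and first column. This shows that the elements of $\mathcal P_m$ are, without repetition,
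\[
(\mu_1,\dots,\mu_{m-1},0)\quad\text{and}\quad(m-1,\mu_1+1,\dots,\mu_{m-1}+1),\qquad\mu\in\mathcal P_{m-1}.
\]
Those of the first kind contribute $C_{m-1,k}$. One of the second kind has size $|\mu|+2(m-1)$. If $\mu$ has $2l$ odd parts, then $m-1-2l$ of the $\mu_i+1$ are odd, while the first part is odd exactly when $m$ is even. This makes $2(n-l)$ odd parts for either parity of $m$. So the second kind contributes $q^{m-1}C_{m-1,n-k}$.
\end{proof}

\begin{theorem}\label{thmB}
For $0\leq k\leq n$ we have $C_{2n+1,k}=d_n\,b_k\,a_{n-k}$.
\end{theorem}
\begin{proof}
Put $a_{-1}=0$. Taking coefficients in \eqref{AB}, we have for $j,k\geq0$
\begin{equation}\label{ab}
a_{j-1}=a_j-q^{2j}b_j,\qquad q^{-1}a_{k-1}=q^{-2k}b_k-a_k.
\end{equation}
For $n=0$ the theorem says $C_{1,0}=1$. Let $n\geq1$ and assume the formula for $C_{2n-1,k}$ with $k\leq n-1$. It also holds for $k=n$, when both sides vanish. Whenever $j+k=n$, Lemma \ref{recB} and \eqref{ab} give
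\[
C_{2n,k}=d_{n-1}\big(b_ka_{j-1}+q^{2n-1}b_ja_{k-1}\big)=d_{n-1}\big(b_ka_j-q^{2n}b_ja_k\big),
\]
since the two terms $\pm q^{2j}b_jb_k$ cancel. Applying Lemma \ref{recB} once more, we get
\[
C_{2n+1,k}=C_{2n,k}+q^{2n}C_{2n,j}=d_{n-1}(1-q^{4n})\,b_ka_j=d_n\,b_k\,a_j.\qedhere
\]
\end{proof}

This is the value in the first row of Table \ref{tab}. By Lemma \ref{reduction}, Theorem \ref{main} holds in type $B$.

\section{Symplectic Algebras}
Let $z$ be a new variable, and let $(\gamma_{ij})_{i,j\geq1}$ be the infinite skew-symmetric matrix whose only nonzero entries above the diagonal are
\begin{equation}\label{gamma}
\gamma_{i,i+1}=(1+z^2)(1+q^{2i+1}),\qquad\gamma_{i,i+2}=z(1-q^{2i+2}).
\end{equation}
Write $\Pf[J]$ for the Pfaffian of its principal submatrix on the index set $J$, and put
\[
F_n=\Pf[1,\dots,2n],\qquad G_n=\Pf[1,\dots,2n-1,2n+1],\qquad F_0=1,\quad G_0=0.
\]
Both families of modules in type $C$ are governed by the next proposition, whose proof is in Section 6.

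\begin{proposition}\label{pf}
In type $C_n$,
\[
\sum_{r}P(\Lambda^rE)\,z^r=F_n,\qquad(1-q)\sum_rP(E\otimes\Lambda^rE)\,z^r=G_n.
\]
\end{proposition}

The last column of the matrix of $G_n$ has one nonzero entry, and that of $F_n$ has at most two. Expanding along these columns we get, for $n\geq1$,
\[
G_n=z(1-q^{4n})F_{n-1},\qquad F_n=(1+z^2)(1+q^{4n-1})F_{n-1}-z(1-q^{4n-2})G_{n-1}.
\]
In terms of $f_n=F_n/d_n$, with $f_{-1}=0$, these relations become
\begin{gather}
G_n=z\,d_n\,f_{n-1},\label{G}\\
(1-q^{4n})f_n=(1+z^2)(1+q^{4n-1})f_{n-1}-z^2(1-q^{4n-2})f_{n-2}.\label{recC}
\end{gather}

\subsection{The weights $\omega_{2k}$}
By \eqref{AB}, the series $K(u)=A(u)A(z^2u)$ satisfies
\[
(1-u)(1-z^2u)K(u)=(1+q^3u)(1+q^3z^2u)K(q^4u).
\]
Comparing coefficients of $u^n$ shows that the coefficients of $K$ obey the recurrence \eqref{recC}. Since $K(0)=1=f_0$, they are equal to the $f_n$:
\begin{equation}\label{f}
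f_n=\sum_{k=0}^na_k\,a_{n-k}\,z^{2k}.
\end{equation}
Proposition \ref{pf} now gives $P(\Lambda^{2k}E)=d_n\,a_k\,a_{n-k}$, the value in the second row of Table \ref{tab}.

\subsection{The weights $\omega_1+\omega_{2k+1}$}
By \eqref{G} and \eqref{f}, the coefficient of $z^{2k+1}$ in $G_n$ is $d_n\,a_k\,a_{n-1-k}$. Hence Proposition \ref{pf} gives
\[
P(E\otimes\Lambda^{2k+1}E)=\frac{d_n\,a_k\,a_{n-1-k}}{1-q},
\]
the value in the third row. By Lemma \ref{reduction}, Theorem \ref{main} holds in type $C$.

\begin{rmk}
Up to normalization, the $f_n$ are the $q$-ultraspherical polynomials of Rogers with parameter $-q^3$ and base $q^4$, and \eqref{recC} is their classical recurrence (see \cite[Chapter 7]{GR}). That the average of a characteristic polynomial against a weight of Selberg type is an orthogonal polynomial goes back to Aomoto \cite{Ao}.
\end{rmk}

\section{Proof of Proposition \ref{pf}}
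We write the expression inside \eqref{weyl} as a determinant, by means of the Weyl denominator formula of type $C_{2n}$, and then expand it. Let the torus element $t$ have eigenvalues
\[
(y_1,\dots,y_{2n})=(x_1,x_1^{-1},\dots,x_n,x_n^{-1})
\]
on $E$. Put $\phi_j(y)=y^{-j}-(-q)^jy^j$. For $J=\{j_1<\dots<j_{2n}\}$ let $D[J]=\det\big(\phi_{j_l}(y_i)\big)_{1\leq i,l\leq2n}$.

\begin{lemma}\label{det}
We have
\begin{align*}
D[1,\dots,2n]&=\det(1+q\Ad t)\prod_{i<j}(y_i-y_j),\\
D[1,\dots,2n-1,2n+1]&=(1-q)\,\chi_E(t)\,D[1,\dots,2n].
\end{align*}
\end{lemma}
\begin{proof}
Let $Y=y^{-1}-qy$ and $Y_i=y_i^{-1}-qy_i$. We have $\phi_0=0$ and $\phi_{j+1}=Y\phi_j+q\phi_{j-1}$. So $\phi_j/\phi_1$ is a monic polynomial in $Y$ of degree $j-1$, with no term of degree $j-2$. After extracting $\phi_1(y_i)$ from the $i$-th row, column operations reduce our two determinants to $\det(Y_i^{\,l})$, with $l=0,\dots,2n-1$ and $l=0,\dots,2n-2,2n$ respectively. The first of these is $\prod_{i<j}(Y_j-Y_i)$. The second is the first multiplied by $\sum_iY_i=(1-q)\chi_E(t)$. Finally,
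\[
\phi_1(y_i)=\frac{1+qy_i^2}{y_i},\qquad Y_j-Y_i=\frac{(y_i-y_j)(1+qy_iy_j)}{y_iy_j},\qquad\prod_iy_i=1,
\]
and $\prod_{i\leq j}(1+qy_iy_j)=\det(1+q\Ad t)$ because $\g\cong S^2E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pf}]
For $i<j$, the factors $1-t^\alpha$ with $\alpha=\pm e_i\pm e_j$ have product
\[
(x_i-x_j)(x_i-x_j^{-1})(x_i^{-1}-x_j)(x_i^{-1}-x_j^{-1}),
\]
and those with $\alpha=\pm2e_i$ have product $(x_i-x_i^{-1})(x_i^{-1}-x_i)$. Moreover $\sum_r\chi_{\Lambda^rE}(t)z^r=\prod_i(1+zx_i)(1+zx_i^{-1})$. Therefore
\[
\sum_r\chi_{\Lambda^rE}(t)\,z^r\prod_{\alpha\in\Phi}(1-t^\alpha)=\prod_{1\leq i<j\leq2n}(y_i-y_j)\ \prod_{i=1}^nh(x_i),
\]
where
\[
h(x)=(x^{-1}-x)(1+zx)(1+zx^{-1})=(1+z^2)(x^{-1}-x)+z(x^{-2}-x^2).
\]
By \eqref{weyl} and Lemma \ref{det}, the two left hand sides in the proposition equal
\begin{equation}\label{int}
\frac1{2^nn!}\CT\Big[D[J]\prod_{i=1}^nh(x_i)\Big]
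\end{equation}
for $J=\{1,\dots,2n\}$ and $J=\{1,\dots,2n-1,2n+1\}$ respectively.

Put $\eta_{ij}=\CT\big[h(x)\phi_i(x)\phi_j(x^{-1})\big]$. This matrix is skew-symmetric, because $h(x^{-1})=-h(x)$. When $D[J]$ is expanded as a sum over permutations, the variables $x_1,\dots,x_n$ separate in each term, and \eqref{int} becomes
\[
\frac1{2^nn!}\sum_{\sigma\in S_{2n}}\operatorname{sgn}(\sigma)\prod_{i=1}^n\eta_{j_{\sigma(2i-1)},\,j_{\sigma(2i)}}.
\]
By definition this is the Pfaffian of $(\eta_{ij})_{i,j\in J}$.

It remains to check that $\eta_{ij}=\gamma_{ij}$ for $1\leq i<j$. We have
\[
\phi_i(x)\phi_j(x^{-1})=x^{j-i}+(-q)^{i+j}x^{i-j}-(-q)^ix^{i+j}-(-q)^jx^{-i-j}.
\]
The last two terms contribute nothing, since $i+j\geq3$ and $h$ involves only $x^{\pm1}$ and $x^{\pm2}$. So $\eta_{ij}$ is $1-(-q)^{i+j}$ times the coefficient of $x^{i-j}$ in $h$. That coefficient is $1+z^2$ for $j=i+1$, is $z$ for $j=i+2$, and vanishes otherwise. This agrees with \eqref{gamma}.
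\end{proof}

\end{document}
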